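\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathds{1}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\bGam}{\mathbf{\Gamma}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\wt}{\widetilde}
\newcommand{\vep}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[The worst case for the diagonal]{Large sample correlation matrices: the iid model is the worst case for the diagonal}
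\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest relative error on the diagonal of a sample covariance matrix formed from $n$ observations $\A\mathbf z_t\in\mathbb R^p$, where $\mathbf z_t$ has iid components distributed like a standardized variable $Z$. For $\log p\le n$, we bound this error by a universal multiple of the error for $\A=\bI$ plus $\sqrt{\log p/n}$. No bound on $\A$ and no moment beyond the variance is required. We then identify the sharp constant. The worst expected error over all $\A$ is asymptotically equal to that of $\A=\bI$, for every growth rate with $\log p=o(n)$, if and only if $\E[Z^4]\ge3$. Applications include optimal almost sure rates and an approximation of the sample correlation matrix in which the effective rank replaces the dimension.
\end{abstract}
\maketitle

\section{Introduction}

A sample correlation matrix $\bR$ arises from the sample covariance matrix $\bS$ through a random diagonal rescaling. Once $\diag(\bS)$ is known to be close to its mean, spectral results for $\bS$ can be transferred to $\bR$. Jiang \cite{jiang} did this for iid data, using a strong law of Bai and Yin \cite{baiyin}. El Karoui \cite{elkaroui} treated linear transformations of iid data under slightly more than four moments.

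Heiny \cite[Theorem 1.2]{heiny} considered observations $\A\mathbf z_t$ with covariance matrix $\bSig$ and proved that
\begin{equation}\label{eq:heiny}
\sqrt{n/p}\,\|\diag(\bS)-\diag(\bSig)\|\to0\quad\text{a.s.}
\end{equation}
He assumed a finite fourth moment, $p/n\to\gamma\in[0,\infty)$, and a square matrix $\A$ of bounded norm whose rows have lengths bounded away from zero. Li \cite{li} removed the bound on the spectral norm, keeping the moment and growth conditions. For iid data, the spectrum of $\bR$ has since been studied when $p/n\to\infty$ \cite{jzl} and when the fourth moment is infinite \cite{staircase}.

Here we determine the size of the diagonal error for the least favorable $\A$, for every distribution with finite variance and for dimensions up to exponential in $n$. It turns out that only two models matter: independent coordinates, and Gaussian data.

\subsection{The model and notation}
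Let $(Z_{jt})_{j,t\ge1}$ be iid copies of a real variable $Z$ with $\E[Z]=0$ and $\E[Z^2]=1$. Let $\A$ be a deterministic $p\times m$ matrix without zero rows, and put
\[
\mathbf X=\A(Z_{jt})_{j\le m,\,t\le n},\qquad \bS=n^{-1}\mathbf X\mathbf X',\qquad \bSig=\A\A'.
\]
Our object of study and its iid counterpart are
\[
\Delta(\A)=\max_{i\le p}\Big|\frac{S_{ii}}{\Sigma_{ii}}-1\Big|,\qquad
\Delta^*=\Delta(\bI_p)=\max_{j\le p}|\xi_j|,\quad\text{where }\ \xi_j=\frac1n\sum_{t=1}^n(Z_{jt}^2-1).
\]
Note that $\|\diag(\bS)-\diag(\bSig)\|\le\Delta(\A)\max_i\Sigma_{ii}$. We write $\|\cdot\|$ for the Euclidean and spectral norms and $\|\cdot\|_F$ for the Frobenius norm. The letters $c,C$ denote positive universal constants that may change between occurrences. Limits are taken as $p\to\infty$ with $n=n_p$, and we abbreviate
\[
q=\log p,\qquad g=\sqrt{\log p/n}.
\]

\subsection{Main results: comparison with the iid model}

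\begin{theorem}\label{thm:main}
Let $p\ge2$ and $n\ge\log p$. For every law of $Z$ and every $\A$ the following hold.
\begin{enumerate}
\item If $m\le p$, then
\[
\P\Big(\Delta(\A)>C\big(\Delta^*+\sqrt{\log p/n}\big)\Big)\le Cp^{-2}.
\]
\item For arbitrary $m$ and $k=1,2$, we have $\E[\Delta(\A)^k]\le C\big(\E[(\Delta^*)^k]+g^k\big)$.
\end{enumerate}
\end{theorem}

By the Borel--Cantelli lemma, every almost sure rate for $\Delta^*+g$ is therefore valid for all sequences of square matrices. In particular, \eqref{eq:heiny} and its extension in \cite{li} reduce to the case $\A=\bI$. Explicit rates follow.

\begin{corollary}\label{cor:rates}
Let $n_p\ge\log p$ be within constant factors of a nondecreasing sequence, and let $\E|Z|^s<\infty$ for some $s\ge2$. Then for any $p\times p$ matrices $\A_p$,
\[
\Delta(\A_p)=O\big(\sqrt{\log p/n}\big)+o\big((np)^{2/s}/n\big)\quad\text{a.s.}
\]
\end{corollary}

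For $s=4$ this gives $\sqrt{n/p}\,\Delta(\A_p)\to0$ without the restriction $p=O(n)$. For $p=n$ the rate is $o(n^{4/s-1})$ if $2\le s<8$, and by \cite[Lemma 2]{baiyin} the moment condition is necessary for this. For $p=n$ and $s\ge8$ the rate is $\sqrt{\log n/n}$, where \eqref{eq:heiny} gives $o(1)$.

The second theorem gives the sharp constant.

\begin{theorem}\label{thm:sharp}
Fix the law of $Z$ and assume $\log p=o(n)$. Put $\kappa=\big(2-\sqrt{2\Var(Z^2)}\big)_+$. Then, with the supremum taken over all $m$ and all $p\times m$ matrices,
\begin{equation}\label{eq:sharp}
\sup_{\A}\E[\Delta(\A)]\le(1+o(1))\,\E[\Delta^*]+(\kappa+o(1))\sqrt{\log p/n}.
\end{equation}
If $3\le\E[Z^4]\le\infty$, then
\begin{equation}\label{eq:ratio}
\lim_{p\to\infty}\ \sup_{\A}\frac{\E[\Delta(\A)]}{\E[\Delta(\bI_p)]}=1.
\end{equation}
If $\E[Z^4]<3$ and $n_p$ grows fast enough, then \eqref{eq:sharp} is an equality and \eqref{eq:ratio} fails.
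\end{theorem}

\begin{remark}\label{rem:opt}
(1) Take rows with disjoint supports, each having $k$ entries equal to $k^{-1/2}$. As $k\to\infty$, the variables $nS_{ii}$ converge in law to independent $\chi^2_n$ variables. Hence
\begin{equation}\label{eq:chi}
\sup_{\A}\E[\Delta(\A)]\ge\E\max_{i\le p}|\chi^2_{n,i}/n-1|\ge c\,(g+g^2).
\end{equation}
Thus $\sup_\A\E[\Delta(\A)]\asymp\E[\Delta^*]+g$ for all $p\ge2$ and $n\ge\log p$, with universal constants.

(2) The growth conditions are the natural ones. If $Z$ is bounded, so is $\Delta^*$. By \eqref{eq:chi}, Theorem~\ref{thm:main}(2) then fails when $\log p/n\to\infty$, and \eqref{eq:ratio} fails when $\log p/n$ tends to a large constant.

(3) For $\E[Z^4]<3$ we do not claim equality in \eqref{eq:sharp} at every growth rate.
\end{remark}

The proofs use no moment condition. Instead, an exponential bound for the truncated entries is read off from a quantile of $\xi_1$, by the iteration argument of Kahane and Hoffmann-J{\o}rgensen \cite[Chapter 6]{lt}. For Theorem~\ref{thm:sharp} we condition on the positions of the large entries. Collisions of large entries within a column, which produce the spectral outliers in \cite{staircase}, can be charged to a negligible number of additional summands in the iid model. Exact extremality results for a single weighted sum are known for special laws such as Gaussian mixtures \cite{ent}.

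Section~\ref{sec:app} treats sample correlation matrices and Section~\ref{sec:proofs} contains the proofs of the results above. The inequalities we need are in Appendix~\ref{sec:aux}.

\section{Applications to sample correlation matrices}\label{sec:app}

Write $\mathbf D=\diag(\bSig)^{-1/2}$ and define
\[
\bR=\diag(\bS)^{-1/2}\,\bS\,\diag(\bS)^{-1/2},\qquad \wt\bS=\mathbf D\bS\mathbf D,\qquad \bGam=\mathbf D\bSig\mathbf D.
\]
If $S_{ii}=0$, the $i$th row and column of $\bR$ are set to zero.

\subsection{Approximation of the matrix and its eigenvalues}
We have $|u^{-1/2}-1|\le|u-1|$ for $u\ge1/2$. On the event $\{\Delta(\A)\le1/2\}$ this gives $\|\mathbf D^{-1}\diag(\bS)^{-1/2}-\bI\|\le\Delta(\A)$. Together with the min-max principle, we obtain on the same event
\[
\|\bR-\wt\bS\|\le3\Delta(\A)\|\wt\bS\|,\qquad
|\lambda_i(\bR)-\lambda_i(\wt\bS)|\le2\Delta(\A)\lambda_i(\wt\bS),\quad i\le p.
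\]
So all the rates above carry over to $\bR$. For example, let $\A$ be square, $p\asymp n$, $\|\bGam\|=O(1)$ and $\E[Z^8]<\infty$. Then $\|\bR-\wt\bS\|=O(\sqrt{\log n/n})$ a.s., compared with $o(1)$ in \cite[Theorem 2.1]{heiny}.

\subsection{A bound in terms of the effective rank}
For strongly correlated data, $p$ can be replaced by the effective rank $p/\|\bGam\|$.

\begin{theorem}\label{thm:rank}
Assume $\E[Z^4]<\infty$. Put $r=\lceil2p/\|\bGam\|\rceil$ and $\delta^2=\E[\Delta(\bI_r)^2]+n^{-1}\log r$. If $\delta\to0$, then
\[
\|\bR-\wt\bS\|=O_\P(\delta)\,\|\wt\bS\|.
\]
In particular, if $r\to\infty$ and $r=O(n)$, then $\|\bR-\wt\bS\|=o_\P(\sqrt{r/n})\,\|\wt\bS\|$, however large $p$ is.
\end{theorem}

\begin{proof}
We may assume $\mathbf D=\bI$. For a unit vector $a$ let $W(a)=n^{-1}\sum_t(\sum_ja_jZ_{jt})^2-1$. Apply Theorem~\ref{thm:main}(2) to the block diagonal matrix made of $r$ copies of the row $a$. With $u=C\delta$, the maximum of $r$ independent copies of $W(a)^2$ has mean at most $u^2/4$. By \eqref{eq:one},
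\[
\E[W(a)^2;\,|W(a)|>u]\le u^2/r.
\]
Write $\wt\bS=\wt\bY\wt\bY'$ with $\wt\bY=n^{-1/2}\mathbf X$, and $\bR=\bY\bY'$, where $\bY$ arises from $\wt\bY$ by normalizing the nonzero rows. Put $W_i=S_{ii}-1$. If $|W_i|\le u\le1/2$, row $i$ is multiplied by a factor in $[1-u,1+u]$. In any case it moves by at most $|W_i|$. Therefore
\[
\|\bY-\wt\bY\|\le u\|\wt\bY\|+\Big(\sum_{i}W_i^2\,\1(|W_i|>u)\Big)^{1/2},
\]
and the last sum has mean at most $pu^2/r\le u^2\|\bGam\|$. Testing on a leading eigenvector of $\bGam$ gives $\|\wt\bS\|\ge(1+W(a))\|\bGam\|$ for a deterministic unit vector $a$, and $\E[W(a)^2]\le u^2\to0$. Hence $\|\bY-\wt\bY\|=O_\P(\delta)\|\wt\bY\|$, which proves the first claim. The variables $n\xi_1^2$ are uniformly integrable by the central limit theorem, so $n\delta^2=o(r)$ as $r\to\infty$.
\end{proof}

\section{Proofs}\label{sec:proofs}

Since $\Delta(\A)$ is invariant under scaling of the rows, we take the rows of $\A$ to be unit vectors. For the $i$th row $a=(a_j)$,
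\begin{equation}\label{eq:dec}
S_{ii}-1=\sum_ja_j^2\xi_j+U_i,\qquad U_i=\frac1n\sum_{t=1}^n\sum_{j\ne k}a_ja_kZ_{jt}Z_{kt},\qquad \E[U_i^2]\le\frac2n.
\end{equation}
The first term on the right is at most $\Delta^*$ in absolute value if $m\le p$. For general $m$, the function $\E\max_i|\sum_jA_{ij}^2\xi_j|^k$ is convex in the probability vectors $(A_{ij}^2)_j$. It is thus largest when they are coordinate vectors, so
\begin{equation}\label{eq:diag}
\E\max_i\Big|\sum_jA_{ij}^2\xi_j\Big|^k\le\E[(\Delta^*)^k],\qquad k=1,2.
\end{equation}
By \eqref{eq:dec} and \eqref{eq:diag}, Theorem~\ref{thm:main} holds for bounded $p$. From now on $p$ exceeds a large universal constant. Note that $g\le1\le ng$.

\subsection{Truncation}
Let $x_0=\inf\{x\ge0:\P(|\xi_1|>x)\le3q/p\}$ and $x_*=x_0\vee g$. Then $\P(|\xi_1|\ge x_0)\ge3q/p$, and hence
\begin{equation}\label{eq:x0}
\P(\Delta^*<x_0)\le p^{-3}.
\end{equation}
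For $x\ge x_*$ define
\[
Z_x=Z\,\1(Z^2\le4nx),\qquad\bar Z=Z_x-\E[Z_x],\qquad v=nx/q\ge1/g,\qquad\lambda=1/(24v).
\]
Let $\bar U_i$ be $U_i$ computed from the variables $\bar Z_{jt}$.

\begin{lemma}\label{lem:trunc}
For every $x\ge x_*$,
\begin{enumerate}
\item[(i)] $\P(Z^2>4nx)\le48g^2/p$;
\item[(ii)] $\E[e^{\lambda Z_x^2}-1-\lambda Z_x^2]\le g^2$;
\item[(iii)] $\P\big(|n^{-1}\sum_tZ_{1t}^2\1(Z_{1t}^2\le4nx)-1|>49x\big)\le4p^{-4}$;
\item[(iv)] $\P(|\bar U_i|>Cux)\le2p^{1-u}$ for all $u>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_t,Z_t'$, $t\le n$, be iid copies of $Z$ and $\eta_t=Z_t^2-Z_t'^2$. Then $\P(|\sum_t\eta_t|>2nx)\le6q/p$, and L\'evy's inequality gives $\P(\max_t|\eta_t|>2nx)\le12q/p$. If $Z_t^2>4nx$ and $Z_t'^2\le2$, then $\eta_t>2nx$. Since $\P(Z^2\le2)\ge1/2$, we get $\P(\max_tZ_t^2>4nx)\le24q/p$. This implies (i).

Let $T_k=\sum_{t\le k}(Z_{t,x}^2-Z_{t,x}'^2)$ be the corresponding walk for the truncated variables. It is symmetric, its steps are at most $4nx$, and
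\[
\P\big(\max_{k\le n}T_k>2nx\big)\le\P(|T_n|>2nx)\le54q/p\le p^{-1/2}.
\]
When the walk first exceeds $2nx$, its value is at most $6nx$. Restarting it at that time and iterating, we find
\begin{equation}\label{eq:iter}
\P(T_n>6nx\ell)\le p^{-\ell/2},\qquad\ell=1,2,\dots
\end{equation}
As $6nx\lambda=q/4$, it follows that $\E[e^{\lambda T_n}]\le p^{1/4}\sum_{\ell\ge0}p^{-\ell/4}\le p^{1/2}$. By independence and Jensen's inequality, $\E[e^{\lambda Z_x^2}]\le e^y$ with $y=\lambda\E[Z_x^2]+g^2/2\le13g/24$. Now $e^y\le1+y+y^2$ gives (ii).

With probability at least $1-27q/p\ge1/2$ we have $|n^{-1}\sum_tZ_{t,x}'^2-1|\le x$. So the probability in (iii) is at most $2\P(|T_n|>48nx)$, and \eqref{eq:iter} applies.

Finally, Jensen's inequality and (ii) give $\E[e^{\lambda\bar Z^2/4}]\le\E[e^{\lambda Z_x^2}]\le1+2g$. Lemma~\ref{lem:mgf} with $\tau=96v$ and $\theta=2g$ yields
\[
\E\exp\big(\pm n\bar U_i/(12\tau)\big)\le(1+g^2)^n\le p.
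\]
Markov's inequality gives (iv).
\end{proof}

For bounds in expectation we use the level
\begin{equation}\label{eq:level}
x=2\E[\Delta^*]+g,
\end{equation}
which is at least $x_*$ by \eqref{eq:x0}. Put $\eta_{jt}=Z_{jt}^2-Z_{jt}'^2$ for an independent copy $(Z'_{jt})$ of the array. By Jensen's inequality and the symmetry of the $\eta_{jt}$,
\[
\E\max_{j\le p,\,t\le n}Z_{jt}^2\le1+\E\max_{j,t}|\eta_{jt}|\le1+\E\max_j\Big|\sum_t\eta_{jt}\Big|\le1+2n\E[\Delta^*]\le nx.
\]
From \eqref{eq:one} and Lemma~\ref{lem:trunc}(ii) we conclude that, at the level \eqref{eq:level},
\begin{equation}\label{eq:mom}
\E[(Z-\bar Z)^2]\le\E[Z^2;\,Z^2>4nx]\le2x/p,\qquad\E[Z_x^4]\le Cv^2g^2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
We start with (2), using the level \eqref{eq:level}. Lemma~\ref{lem:trunc}(iv) gives $\E\max_i\bar U_i^2\le Cx^2$. The variables $Z_{jt}Z_{kt}-\bar Z_{jt}\bar Z_{kt}$, $j<k$, $t\le n$, are orthogonal, and by \eqref{eq:mom} their second moments are at most $8x/p$. Therefore
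\[
\E\max_i(U_i-\bar U_i)^2\le\sum_i\E[(U_i-\bar U_i)^2]\le Cx/n\le Cx^2.
\]
Together with \eqref{eq:dec} and \eqref{eq:diag}, this proves (2).

For (1) we may assume $m=p$. By \eqref{eq:x0}, Lemma~\ref{lem:trunc} and Chebyshev's inequality, the following statements hold together with probability at least $1-Cp^{-2}$:
\begin{enumerate}
\item[(a)] $x_*\le\Delta^*+g$;
\item[(b)] $|n^{-1}\sum_tZ_{jt}^2\1(Z_{jt}^2\le4nx_*)-1|\le49x_*$ for all $j\le p$;
\item[(c)] $\max_i|U_i|\le p^2g$;
\item[(d)] $\max_i|\bar U_i|\le Cx$ at each of the levels $x=2^\ell x_*$, $\ell=0,\dots,p$.
\end{enumerate}
We work on this event and put $y=\Delta^*+49x_*\le50(\Delta^*+g)$. If $y>2^px_*$, then (c) and \eqref{eq:dec} give $\Delta(\A)\le2y$, and we are done.

Otherwise choose a level $x\in[y,2y]$ from (d). By (b), any entry with $Z_{jt}^2>4nx_*$ satisfies $Z_{jt}^2\le ny$. So no entry is truncated at level $x$, that is, $Z_{jt}=\bar Z_{jt}+\E[Z_x]$ for all $j\le p$, $t\le n$. By Cauchy--Schwarz and Lemma~\ref{lem:trunc}(i),
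\[
|\E[Z_x]|=|\E[Z;\,Z^2>4nx]|\le7g/\sqrt p.
\]
Let $\bar S_{ii}$ and $\bar\xi_j$ be computed from $(\bar Z_{jt})$. Since $|\sum_ja_j|\le\sqrt p$, the triangle inequality in $\mathbb R^n$ gives
\[
\big|S_{ii}^{1/2}-\bar S_{ii}^{1/2}\big|\le7g,\qquad\big|(1+\xi_j)^{1/2}-(1+\bar\xi_j)^{1/2}\big|\le7g.
\]
In general, $|\sqrt u-\sqrt{u'}|\le7g$ implies $|u'-1|\le C(|u-1|+g)$. Hence $|\bar\xi_j|\le C(\Delta^*+g)$. The identity \eqref{eq:dec} for $\bar Z$ and (d) then give $|\bar S_{ii}-1|\le C(\Delta^*+g)$, and the same bound follows for $|S_{ii}-1|$. \qed

\subsection{Proof of Corollary~\ref{cor:rates}}
By Theorem~\ref{thm:main}(1) it suffices to treat $\Delta^*$. Fix $\vep>0$ and put $x=\vep(np)^{2/s}/n+Kg$. For a large $K$ not depending on $\vep$, Lemma~\ref{lem:classical}(4) gives $\P(|\xi_1|>x)=O(1/p)$. So $x\ge x_*$ for large $p$.

The index sets $\{j\le p,\ t\le n_p\}$ lie in nested rectangles of size $O(np)$. Enumerating the entries along these rectangles and using $\E|Z|^s<\infty$, we obtain $\max_{j,t}|Z_{jt}|^s=o(np)$ a.s. Thus eventually no entry is truncated. Lemma~\ref{lem:trunc}(iii) and the Borel--Cantelli lemma give $\Delta^*\le49x$ eventually, a.s. Now let $\vep\to0$. \qed

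\subsection{Proof of Theorem~\ref{thm:sharp}}
We use the level \eqref{eq:level}, so that $x=vg^2$ and $nx=vq$. We must show $\E[\Delta(\A)]\le\E[\Delta^*]+\kappa g+o(x)$. All error terms below are uniform in $\A$ and in the real parameter $y$. Define the one-sided errors
\[
\Delta_\pm=\max_i\pm(S_{ii}-1),\qquad\Delta_\pm^*=\max_{j\le p}\pm\xi_j.
\]
Steps (1)--(4) establish that
\begin{equation}\label{eq:onesided}
\E[(\Delta_\pm-\kappa g)\vee y]\le\E[\Delta_\pm^*\vee y]+o(x),
\end{equation}
and Step (5) combines the two signs.

\subsubsection*{Step (1): Conditioning on the positions of the large entries}
Put $L=\log(n/q)\to\infty$ and $\rho=Lg^2=Le^{-L}$, so that $n\rho=Lq$. Splitting $|Z|$ at its upper $\rho$-quantile, with randomization at an atom, we may write
\[
Z_{jt}=(1-\beta_{jt})Z_{jt}^\circ+\beta_{jt}B_{jt}.
\]
Here the three arrays are iid and mutually independent, $\beta$ is Bernoulli$(\rho)$, and $|Z^\circ|\le|B|$ a.s. Let $\F$ be generated by all $\beta_{jt}$ and $Z_{jt}^\circ$. Suppressing indices, define
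\[
M=\E[Z\mid\F],\quad V=\E[Z^2\mid\F],\quad\nu=\E[B^2],\quad\wt B=B-\E[B],\quad\zeta=B^2-\nu.
\]
Then $Z=M+\beta\wt B$ and $Z^2=V+\beta\zeta$. By Cauchy--Schwarz and \eqref{eq:mom},
\[
\rho\nu=\E[\beta Z^2]\le(\rho\,\E[Z_x^4])^{1/2}+2x/p.
\]
Consequently, with $\tau=Cv/\sqrt L$,
\[
M^2\le V\le\nu\le\tau=o(v).
\]
Also $L=o(\tau)$, because $v\ge e^{L/2}$. Put $\sigma^2=\Var(V)$ and $\bar\sigma=\sigma\vee\sqrt2$. We have $\E[V]=1$ and $\E[(1-\beta)Z^4]\le\E[V^2]\le\E[Z_x^4]+\rho\tau^2$. Since $\rho\to0$, this gives
\begin{equation}\label{eq:sigma}
\liminf\sigma^2\ge\Var(Z^2),\qquad\bar\sigma g\le Cx.
\end{equation}
Moreover $\E[e^{M^2/\tau}]\le1+2/\tau$, so Lemma~\ref{lem:mgf} applies to $M$ with $\theta=2/\tau$.

Regard $\wt B=(\wt B_{jt})$ as a vector. For deterministic vectors $h_i$ and symmetric matrices $\bH_i$ with zero diagonal, $i\le p$, we claim that
\begin{equation}\label{eq:forms}
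\begin{split}
\E\max_i|\langle h_i,\wt B\rangle|&\le C\sqrt{vq}\,\max_i\|h_i\|,\\
\E\max_i|\langle\wt B,\bH_i\wt B\rangle|&\le Cv\big(\sqrt q\,\max_i\|\bH_i\|_F+q\max_i\|\bH_i\|\big).
\end{split}
\end{equation}
Let $B_x=B\1(B^2\le4nx)$. Lemma~\ref{lem:trunc}(ii) gives $\E[e^{\lambda B_x^2}]\le1+\lambda\nu+g^2/\rho\le2$. So by Lemma~\ref{lem:classical}(1), \eqref{eq:forms} holds with $B_x-\E[B_x]$ in place of $\wt B$. The remaining part of $B$ has variance at most $2x/(p\rho)\le v/p$. By orthogonality, it changes the two forms by variables with second moments at most $v\|h_i\|^2/p$ and $Cv^2\|\bH_i\|_F^2/p$. Summing these over $i$ proves \eqref{eq:forms}.

\subsubsection*{Step (2): Collisions}
Fix $\vep\in(0,1)$ and a row $a$, whose index $i$ we mostly omit. Order its coordinates so that $|a_1|\ge|a_2|\ge\cdots$; then $a_j^2\le1/j$. Call $j$ \emph{active} in column $t$ if $\beta_{jt}=1$. Let $k_t\ge0$ be the least $k$ such that the active indices other than the first $k$ satisfy $\sum a_j^2\le\vep$. Let $J_t$ be the set of the first $k_t$ active indices, and put
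\[
\J=\{(j,t):k_t\ge2,\ j\in J_t\}.
\]
Expanding the square gives
\[
n(S_{ii}-1)=nw_i+\sum_{j,t}a_j^2\beta_{jt}\zeta_{jt}+2\langle h,\wt B\rangle+\langle\wt B,\bH\wt B\rangle+\sum_{t:k_t\ge2}P_t,
\]
where
\begin{gather*}
w_i=\frac1n\sum_t\Upsilon_t,\qquad\Upsilon_t=\sum_ja_j^2(V_{jt}-1)+\sum_{j\ne k}a_ja_kM_{jt}M_{kt},\\
h_{jt}=a_j\beta_{jt}\sum_{k\ne j}a_kM_{kt},\qquad P_t=\Big(\sum_{j\in J_t}a_j\wt B_{jt}\Big)^2-\sum_{j\in J_t}a_j^2\wt B_{jt}^2.
\end{gather*}
The matrix $\bH$ is block diagonal. Its $t$th block has entries $a_ja_k\beta_{jt}\beta_{kt}$ for $j\ne k$ not both in $J_t$, and zeros elsewhere. The definition of $k_t$ implies $\|\bH\|\le3\sqrt\vep$.

By Cauchy--Schwarz,
\[
-\sum_{j\in J_t}a_j^2\wt B_{jt}^2\le P_t\le\sum_{j\in J_t}(1-a_j^2)\wt B_{jt}^2.
\]
We insert $\wt B^2=\zeta-2\E[B]\wt B+\Var(B)$. Define weights $\omega^+_{jt}=1$ and $\omega^-_{jt}=0$ on $\J$, and $\omega^\pm_{jt}=a_j^2\beta_{jt}$ off $\J$. Then
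\begin{equation}\label{eq:key}
\pm n(S_{ii}-1)\le\pm\Big(nw_i+\sum_{j,t}\omega^\pm_{jt}\zeta_{jt}\Big)+\mathcal E_i^\pm,\qquad
\mathcal E_i^\pm=|\langle h^\pm,\wt B\rangle|+|\langle\wt B,\bH\wt B\rangle|+\tau|\J|,
\end{equation}
for some $\F$-measurable vectors $h^\pm$ with $\|h^\pm\|^2\le8\|h\|^2+8\tau|\J|$.

We now take maxima over the $p$ rows and claim that
\begin{equation}\label{eq:four}
\begin{gathered}
\E\max|\J|\le2q,\qquad\E\max\|\bH\|_F^2=o(q),\qquad\E\max\|h\|^2=o(vq),\\
\E\max\Big(\sum_{j,t}a_j^2\beta_{jt}-Lq\Big)_+=o(Lq).
\end{gathered}
\end{equation}
Each bound follows from the independence of the columns and the inequality
\[
\E\max_i(Y_i)_+\le\mu^{-1}\log\Big(1+\sum_i\E[e^{\mu Y_i}]\Big),\qquad \mu>0.
\]

\emph{First bound.} If $k_t\ge k\ge2$, there is an active $j\ge k-1$ with $\sum_{l>j}a_l^2\beta_{lt}>\vep$. For $l>j$ we have $ja_l^2\le1$, so $\E[\rho^{-ja_l^2\beta}]\le e^{ja_l^2}$. Markov's inequality gives
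\[
\P(k_t\ge k)\le\rho\sum_{j\ge k-1}(e\rho^\vep)^j.
\]
Hence $\log\E[e^{|\J|}]\le Cn\rho^{1+\vep}=CLq\rho^\vep=o(q)$. Take $\mu=1$.

\emph{Second bound.} The squared Frobenius norm of a block is at most $1$ and has mean at most $\rho^2$. For $\mu=L/2$ the logarithm of the exponential moment is at most $n\rho^2e^\mu=L^2gq=o(q)$.

\emph{Third bound.} Take $\mu=1/(8\tau)$. By Jensen's inequality with the weights $a_j^2$ and Lemma~\ref{lem:mgf}, $\E\exp(\mu\sum_jh_{jt}^2)\le1+4\rho\mu$. Thus $\E\max\|h\|^2\le C(\tau+L)q=o(vq)$.

\emph{Fourth bound.} For $\mu=L^{-1/2}$ the logarithm of the exponential moment is at most $Lq(e^\mu-1-\mu)\le q$. The resulting bound is $C\sqrt Lq$.

Applying \eqref{eq:forms} conditionally on $\F$ and then \eqref{eq:four}, we obtain
\begin{equation}\label{eq:err}
\E\max_i\mathcal E_i^\pm\le(C\sqrt\vep+o(1))\,nx.
\end{equation}

\subsubsection*{Step (3): The values of the large entries}
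Let $N=\lfloor(L-L^{3/4})q\rfloor$. Let $\Theta_1,\dots,\Theta_p$ be iid and independent of $\F$, each distributed as $1/n$ times a sum of $N$ independent copies of $\zeta$.

In the iid model, $\xi_j=w_j^*+n^{-1}\sum_t\beta_{jt}\zeta_{jt}$ with $w_j^*=\E[\xi_j\mid\F]=n^{-1}\sum_t(V_{jt}-1)$. Let $\Omega_0$ be the event that $\sum_t\beta_{jt}\ge N$ for all $j\le p$. Chernoff's bound gives $\P(\Omega_0^c)\le pe^{-\sqrt Lq/2}\to0$. Given $\F$, removing independent centered summands decreases the mean of any convex function. On $\Omega_0$ we keep $N$ summands in each row, and on $\Omega_0^c$ we keep none. This shows first that
\[
\P(\Omega_0)\,\E\max_j|\Theta_j|\le\E\max_j|\xi_j-w_j^*|\le2\E[\Delta^*]\le x,
\]
and then that
\begin{equation}\label{eq:low3}
\E[\Delta_\pm^*\vee y]\ge\E\big[\max_j\pm(w_j^*+\Theta_j)\vee y\big]-o(x).
\end{equation}

For general $\A$, let $\Lambda$ be the maximum of $1$ and the numbers $N^{-1}\sum_{j,t}\omega^+_{jt}$ over all rows. It is $\F$-measurable, and $\E[\Lambda]\to1$ by \eqref{eq:four}. Conditionally on $\F$, apply Lemma~\ref{lem:cx} to the weights $\omega^\pm/\Lambda$ and the variables $\pm\Lambda\zeta_{jt}/n$. Replacing $\Lambda\Theta_i$ by $\Theta_i$ afterwards costs at most $\E[\Lambda-1]\,\E\max_i|\Theta_i|=o(x)$. Using \eqref{eq:key} and \eqref{eq:err} and letting $\vep\to0$, we get
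\begin{equation}\label{eq:up3}
\E[\Delta_\pm\vee y]\le\E\big[\max_i\pm(w_i+\Theta_i)\vee y\big]+o(x).
\end{equation}

\subsubsection*{Step (4): The bounded part}
Condition on $(\Theta_i)$, and relabel the rows so that the numbers $\vartheta_i=\pm\Theta_i$ are nonincreasing. Put
\[
d_k=\sqrt{2n^{-1}\log k},\qquad\Psi=\max_{k\le p}(\vartheta_k+\sigma d_k).
\]
We compare the maxima in \eqref{eq:low3} and \eqref{eq:up3} with $\Psi$.

The two sums that form $\Upsilon_t$ are centered and uncorrelated, so
\[
\E[\Upsilon_t^2]\le\sigma^2\sum_ja_j^4+2\Big(1-\sum_ja_j^4\Big)\le\bar\sigma^2.
\]
Let $\mu=1/(24\tau)$. By convexity, the bound $|V-1|\le\tau$ and Lemma~\ref{lem:mgf}, we have $\E[e^{\pm\mu\Upsilon_t}]\le1+C\mu^2\bar\sigma^2$. Since $e^{|u|}-1-|u|\le e^u+e^{-u}-2$, it follows that
\[
\E|\Upsilon_t|^k\le\tfrac12k!\,\bar\sigma^2(C\tau)^{k-2},\qquad k\ge2.
\]
Bernstein's inequality with parameter $u+\log k$, and a union bound, give
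\[
\P\Big(\max_{k\le p}(\pm w_k-\bar\sigma d_k)>\bar\sigma\sqrt{2u/n}+C\tau(q+u)/n\Big)\le(1+q)e^{-u}.
\]
By \eqref{eq:sigma} and $\tau=o(v)$, this implies $\E\max_k(\pm w_k-\bar\sigma d_k)_+=o(x)$. Furthermore,
\[
(\bar\sigma-\sigma)d_k\le(2-\sqrt2\sigma)_+\,g\le(\kappa+o(1))g.
\]
So $\max_k(\pm w_k+\vartheta_k)\le\Psi+\kappa g$, up to an error of mean $o(x)$.

In the other direction we claim that, uniformly in $k\le p$,
\begin{equation}\label{eq:gausslow}
\E\big(\sigma d_k-\max_{j\le k}\pm w_j^*\big)_+=o(x).
\end{equation}
Note that $\E[(w_1^*)^2]=\sigma^2/n=o(x^2)$. Fix $\delta\in(0,1)$. If $\sigma d_k\le\delta x$, the left side is at most $\delta x+o(x)$. Otherwise \eqref{eq:sigma} gives $\log k\ge c\delta^2q$, and we also have $\sigma g\ge\delta x/\sqrt2$. Hence
\[
\frac{\tau\sqrt{\log k}}{\sigma\sqrt n}\le\frac{\tau g}{\sigma}\le\frac{\sqrt2\,\tau}{\delta v}\to0.
\]
Lemma~\ref{lem:classical}(3) shows that $\P(\pm w_1^*>(1-\delta)\sigma d_k)\ge k^{\delta-1}$ for large $p$. As the $w_j^*$ are independent, the maximum in \eqref{eq:gausslow} exceeds $(1-\delta)\sigma d_k$ with probability tending to one. So the left side is at most $C\delta x+o(x)$, and \eqref{eq:gausslow} follows.

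Let $k$ be an index attaining $\Psi$. Then $\max_j(\pm w_j^*+\vartheta_j)\ge\vartheta_k+\max_{j\le k}\pm w_j^*$, which is at least $\Psi$ up to an error of mean $o(x)$. Combining the two comparisons with \eqref{eq:low3} and \eqref{eq:up3} proves \eqref{eq:onesided}.

\subsubsection*{Step (5): Combining the signs}
We show by an Efron--Stein type argument that
\begin{equation}\label{eq:conc}
\E\big|\Delta_--\E[\Delta_-]\big|=o(x)
\end{equation}
for every $\A$, including $\bI_p$. Let $\phi(u)=u^2$ for $|u|\le x$ and $\phi(u)=2x|u|-x^2$ otherwise. This function is convex and satisfies
\[
\phi(u)\le\min(u^2,2x|u|),\qquad\phi(u+u')\le\phi(u)+\phi'(u)u'+2\phi(u').
\]
Let $\Delta_-^{(t)}$ be obtained by replacing column $t$ of $\mathbf X$ with an independent copy $(X'_{it})_i$. If $i^*$ minimizes $S_{ii}$, then $\Delta_--\Delta_-^{(t)}\le X_{i^*t}'^{\,2}/n$, and $i^*$ is independent of the new column. The difference $\Delta_--\Delta_-^{(t)}$ is symmetric. Its conditional mean given the first $t$ columns is the $t$th martingale difference of $\Delta_-$. Therefore
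\[
\E\,\phi\big(\Delta_--\E[\Delta_-]\big)\le2\sum_t\E\,\phi\big(\Delta_--\Delta_-^{(t)}\big)\le4n\max_i\E\,\phi(X_{i1}^2/n).
\]
Split $X_{i1}$ according to $Z=\bar Z+(Z-\bar Z)$. By \eqref{eq:mom}, the first part has fourth moment at most $Cv^2g^2$ and the second has variance at most $2x/p$. So the right side is at most $C(v^2g^2/n+x^2/p)\le Cx^2/q$. Jensen's inequality gives \eqref{eq:conc}.

Now take $y=\E[\Delta_-^*]$. Letting the threshold in \eqref{eq:onesided} tend to $-\infty$ gives $\E[\Delta_-]\le y+\kappa g+o(x)$. We use \eqref{eq:conc} for $\A$, then \eqref{eq:onesided}, then \eqref{eq:conc} for $\bI_p$:
\[
\E[\Delta(\A)]\le\E[\Delta_+\vee(y+\kappa g)]+o(x)\le\kappa g+\E[\Delta_+^*\vee y]+o(x)\le\kappa g+\E[\Delta^*]+o(x).
\]
This is \eqref{eq:sharp}.

If $\E[Z^4]\ge3$, then $\kappa=0$. By Jensen's inequality and \eqref{eq:gausslow}, $\E[\Delta^*]\ge\E\max_jw_j^*\ge\sqrt2\sigma g-o(x)$. Thus $g=O(\E[\Delta^*])$, and \eqref{eq:ratio} follows.

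Finally let $\E[Z^4]<3$, and let $G_1,\dots,G_p$ be iid standard normal. For fixed $p$ and $n\to\infty$, the central limit theorem and \eqref{eq:chi} give
\[
\sqrt n\,\E[\Delta^*]\to\sqrt{\Var(Z^2)}\;\E\max_i|G_i|,\qquad
\liminf_{n\to\infty}\sqrt n\,\sup_\A\E[\Delta(\A)]\ge\sqrt2\;\E\max_i|G_i|.
\]
Since $\E\max_i|G_i|\sim\sqrt{2q}$, for sufficiently fast growing $n_p$ we get $\E[\Delta^*]=(2-\kappa+o(1))g$ and $\sup_\A\E[\Delta(\A)]\ge(2-o(1))g$. As $\kappa>0$, this proves the last assertion. \qed

\appendix
\section{Auxiliary lemmas}\label{sec:aux}

If $Y_1,\dots,Y_k\ge0$ are iid, $u>0$ and $\E\max_jY_j\le u/4$, then
\begin{equation}\label{eq:one}
k\,\E[Y_1;\,Y_1>u]\le u/3.
\end{equation}
Indeed, $\P(\max_jY_j\le u)\ge3/4$. Restricting $\E\max_jY_j$ to the event that exactly one variable exceeds $u$ gives the claim.

The next lemma is related to sparse Hanson--Wright inequalities \cite{zhou}. Its proof uses decoupling as in \cite{rv}.

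\begin{lemma}\label{lem:mgf}
Let $Y_j$ be independent and centered with $\E[e^{Y_j^2/\tau}]\le1+\theta$, where $0<\theta\le2$. For $\sum_ja_j^2\le1$ put $X=\sum_ja_jY_j$ and $Q=\sum_{j\ne k}a_ja_kY_jY_k$. Then
\[
\E[e^{\mu X^2}]\le1+2\theta\tau\mu\quad\Big(0\le\mu\le\frac1{8\tau}\Big),\qquad
\E[e^{\mu Q}]\le1+16\theta^2\tau^2\mu^2\quad\Big(|\mu|\le\frac1{12\tau}\Big).
\]
\end{lemma}

\begin{proof}
Assume $\tau=1$. Using $ye^{y/2}\le e^y-1$ for $y\ge0$ twice, we get
\[
\E[e^{uY_j}]\le1+\tfrac12u^2e^{u^2/2}\,\E[Y_j^2e^{Y_j^2/2}]\le1+\tfrac\theta2(e^{u^2}-1).
\]
The function $y\mapsto\log(1+\frac\theta2(e^y-1))$ is increasing, convex and zero at the origin, hence superadditive on $[0,\infty)$. So the same bound holds for $\E[e^{uX}]$. With an independent standard normal $G$,
\[
\E[e^{\mu X^2}]=\E[e^{\sqrt{2\mu}\,GX}]\le1+\tfrac\theta2\big((1-4\mu)^{-1/2}-1\big)\le1+2\theta\mu.
\]
Put $X_I=\sum_{j\in I}a_jY_j$. Then $Q$ is the average of $4X_IX_{I^c}$ over all index sets $I$, and
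\[
\E[e^{4\mu X_IX_{I^c}}]\le1+\tfrac\theta2\big(\E[e^{16\mu^2X_I^2}]-1\big)\le1+16\theta^2\mu^2.
\]
Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:cx}
Let $\zeta_k,\zeta_{ik}$ be iid and centered, let $w_i,y\in\mathbb R$, and let $N$ be a positive integer. For a finite array of weights $\omega_{ik}\in[0,1]$ with $\sum_k\omega_{ik}\le N$ for each $i$,
\[
\E\Big[\max_i\Big(w_i+\sum_k\omega_{ik}\zeta_k\Big)\vee y\Big]\le\E\Big[\max_i\Big(w_i+\sum_{k\le N}\zeta_{ik}\Big)\vee y\Big].
\]
\end{lemma}

\begin{proof}
The left side is convex in the weights, so we may assume that they form an extreme point. Then $\omega_{ik}\in\{0,1\}$. The events $\{w_i+\sum_k\omega_{ik}\zeta_k\le z\}$ are decreasing in $(\zeta_k)$. By Harris' inequality, the probability of their intersection is at least the product of their probabilities. So the maximum becomes stochastically larger when each row uses its own independent variables. Filling each row up to $N$ summands increases the expectation, by Jensen's inequality.
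\end{proof}

\begin{lemma}\label{lem:classical}
Let $Y=(Y_1,\dots,Y_n)$ have iid centered components with average $\bar Y$, and let $u>0$.
\begin{enumerate}
\item (Hoeffding; Hanson--Wright \cite{rv}.) Suppose $\E[e^{Y_1^2/\tau}]\le2$ and $\bH$ has zero diagonal. Each of the bounds $|\langle h,Y\rangle|\le C\sqrt{\tau u}\,\|h\|$ and $|\langle Y,\bH Y\rangle|\le C\tau(\sqrt u\,\|\bH\|_F+u\|\bH\|)$ fails with probability at most $2e^{-u}$.
\item (Bernstein \cite[Theorem 2.10]{blm}.) If $\E|Y_1|^k\le\frac12k!\,\sigma^2\tau^{k-2}$ for all $k\ge2$, then $\P(\bar Y>\sigma\sqrt{2u/n}+\tau u/n)\le e^{-u}$.
\item (Kolmogorov \cite[Theorem 5.2.2]{stout}.) Suppose $|Y_1|\le\tau$ and $\Var(Y_1)=\sigma^2$, where the law may vary with $n$. If $u\to\infty$ and $u\tau/(\sigma\sqrt n)\to0$, then $\P(\bar Y>u\sigma/\sqrt n)\ge e^{-(1+o(1))u^2/2}$.
\item (von Bahr--Esseen for $\alpha\le2$, Fuk--Nagaev for $\alpha>2$; see \cite{nagaev}.) If $\E|Y_1|^\alpha<\infty$ for some $\alpha\ge1$, then $\P(|\bar Y|>u)\le Kn(nu)^{-\alpha}+2e^{-nu^2/K}$, where $K$ depends only on $\alpha$ and the law of $Y_1$.
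\end{enumerate}
\end{lemma}

\end{document}
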